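\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\F}{\mathbb{F}}

\title{Monotone formulas for elementary symmetric polynomials are long}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{elementary symmetric polynomial} $e_k$ is the sum of all products of $k$ distinct variables among $x_1,\dots,x_n$. Write $L(n,k)$ for the least size of a monotone arithmetic formula computing it. For fixed $k\geq 2$, Hrube\v{s} and Yehudayoff [\emph{Comput. Complexity} \textbf{20} (2011)] left the order of $L(n,k)$ between $n\log n$ and $n(\log n)^{k-1}$. We show that it is $n(\log n)^{k-1}/(\log\log n)^{k-2}$. We also determine $\log(L(n,k)/n)$ up to a constant factor for all polylogarithmic $k$. Both results hold as well for homogeneous multilinear formulas over any field.
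\end{abstract}

\section{Introduction}

An \emph{arithmetic formula} over a field $\F$ is a binary tree whose leaves carry variables or constants and whose other vertices carry $+$ or $\times$. Its \emph{size} is the number of leaves that carry variables. A formula is \emph{homogeneous} (\emph{multilinear}) if every vertex computes a homogeneous (multilinear) polynomial, and a real formula is \emph{monotone} if its constants are positive. A standard test case for these models is
\[
e_k(x_1,\dots,x_n)=\sum_{i_1<\dots<i_k}x_{i_1}\cdots x_{i_k}.
\]
Let $L(n,k)$ be the least size of a monotone formula for $e_k$. Nothing cancels in such a formula, so it is homogeneous and multilinear. We refer to~\cite{SY2010} for background on arithmetic formulas and to~\cite{BCDJ2026} for a recent account of symmetric polynomials in this setting. Throughout, $\log$ has base $2$.

By splitting the variables in half and recursing, Hrube\v{s} and Yehudayoff~\cite{HY2011} showed that
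\[
L(n,k)=O\big(n(\log n)^{k-1}\big)
\]
for fixed $k$. Extending work of Shamir and Snir~\cite{SS1980}, they also proved that homogeneous multilinear formulas for $e_k$ have size at least $k^{\Omega(\log k)}n$ when $k\leq n/2$. For fixed $k\geq 2$ this is weaker than the bound
\[
L(n,k)=\Omega(n\log n),
\]
which comes from Hansel's theorem~\cite{Hansel1964} on Boolean threshold functions. Radhakrishnan~\cite{Rad1997} improved the dependence of the latter bound on $k$.

These lower bounds depend only on which monomials occur in $e_k$. As observed in~\cite{HY2011}, no such argument can get past $n\log n$ for fixed $k$: the constructions of Khasin~\cite{Khasin1970} and Friedman~\cite{Friedman1986} give monotone formulas of size $O(n\log n)$ for polynomials with the same monomials as $e_k$ but other coefficients. To our knowledge, the order of $L(n,k)$ has remained open for every $k\geq 3$.

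We determine it, using an argument that depends on the coefficients.

\begin{theorem}\label{fixed-thm}
For every fixed $k\geq 2$,
\[
L(n,k)=\Theta\left(\frac{n(\log n)^{k-1}}{(\log\log n)^{k-2}}\right).
\]
The least size of a homogeneous multilinear formula for $e_k$, over any field, has the same order.
\end{theorem}

The substance of the theorem is its lower bound. Savings over the halving recursion are familiar from explicit Boolean threshold formulas; see~\cite{KP1978} and the references there. The method also allows the degree to grow, and it shows a change of behavior near $k=\sqrt{\log n}$.

\begin{theorem}\label{growing-thm}
Fix $C\geq 1$. As $n\to\infty$, uniformly for $2\leq k\leq(\log n)^C$, we have $L(n,k)=n\cdot 2^{\Theta(\varphi)}$, where
\[
\varphi=
\begin{cases}
k\log\big(2(\log n)/k^2\big) & \text{if $k^2\leq\log n$,}\\[2pt]
\sqrt{\log n\cdot\log(2k^2/\log n)} & \text{if $k^2>\log n$.}
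\end{cases}
\]
The same holds for homogeneous multilinear formulas over any field.
\end{theorem}

The degrees $k=\log n$ and $k=(\log n)^2$ are singled out in~\cite{HY2011}. The upper bounds given there are $O(n^3)$ and $n^{O(\log\log n)}$, respectively, and the lower bound in both cases is $n\cdot 2^{\Omega((\log\log n)^2)}$.

\begin{cor}
If $c>1/2$ is fixed and $k=\lceil(\log n)^c\rceil$, then
\[
L(n,k)=n\cdot 2^{\Theta(\sqrt{\log n\log\log n})}.
\]
\end{cor}

\medskip

\noindent{\bf AI Use.}
The proofs and the text of this paper were produced by an AI system.

\section{Proof}

The lower bounds rest on two well-known facts. The first is a form of the projective dimension theorem; see~\cite[Chapter I, Section 6]{Shaf}.

\begin{lemma}\label{zero-lemma}
Over an algebraically closed field, fewer than $N$ homogeneous polynomials of positive degree in $N$ variables have a nonzero common zero.
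\end{lemma}

The second says that a sparse matrix with nonzero diagonal has large rank. We include the usual random ordering proof.

\begin{lemma}\label{rank-lemma}
Over any field, an $m\times m$ matrix with $w$ nonzero entries, among them all the diagonal entries, has rank at least $m^2/w$.
\end{lemma}

\begin{proof}
Let row $i$ have $d_i$ nonzero entries. Order the indices at random, and keep $i$ if it comes first among the $d_i$ columns in which row $i$ is nonzero. The indices that are kept give a triangular principal submatrix with nonzero diagonal. Their expected number is $\sum_i 1/d_i\geq m^2/w$.
\end{proof}

We use Lemma~\ref{rank-lemma} through the next statement. King, Magnan, and Palmer~\cite{KMP2026} proved a bound of this form for zero-one matrices of rank one that sum to the complement of the identity matrix, and we follow their majorization argument. Harmonic sums of this kind also appear in Pudl\'ak's work on bounded depth circuits~\cite{Pudlak1994}.

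\begin{lemma}\label{harmonic-lemma}
Let $M_1,\dots,M_N$ be $m\times m$ matrices over a field, each with rank at most $1$ and zero diagonal, and let $M_t$ have $w_t$ nonzero entries. If $I+\sum_t M_t$ has rank at most $K$, where $K$ is a positive integer, then
\[
\sum_{t=1}^N\sqrt{w_t}\geq m\ln\frac{m+1}{K+1}.
\]
\end{lemma}

\begin{proof}
We may assume that $K<m$ and $w_1\geq\dots\geq w_N>0$. For $0\leq j\leq N$, the matrix $I+\sum_{t>j}M_t$ has unit diagonal and rank at most $K+j$. Lemma~\ref{rank-lemma} gives
\begin{equation}\label{tails}
\sum_{t>j}w_t\geq\frac{m^2}{K+j}-m.
\end{equation}
The case $j=N$ shows that $N\geq m-K$. Put $v_t=m^2/((K+t-1)(K+t))$ for $t\leq m-K$ and $v_t=0$ for larger $t$. By~\eqref{tails}, every tail sum of $(w_t)$ is at least the corresponding tail sum of $(v_t)$. The numbers $1/\sqrt{w_t}$ are positive and non-decreasing, so summation by parts yields $\sum_t(w_t-v_t)/\sqrt{w_t}\geq 0$. Therefore
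\[
\sum_t\sqrt{w_t}\geq\frac12\sum_t\left(\sqrt{w_t}+\frac{v_t}{\sqrt{w_t}}\right)\geq\sum_t\sqrt{v_t}\geq\sum_{t=1}^{m-K}\frac{m}{K+t}\geq m\ln\frac{m+1}{K+1}. \qedhere
\]
\end{proof}

Both lower bounds will follow from a single inequality.

\begin{prop}\label{lower-prop}
Let $2\leq k\leq n$, and suppose that $e_k$ has a homogeneous multilinear formula of size $s$ over some field. Put $Q=6ks/n$. If $D$ is a positive integer with $Q^{D+1}\leq\sqrt n$, then
\[
s\geq\frac19\binom{D+k-3}{k-2}\,n\ln n.
\]
\end{prop}

The binomial coefficient counts the monomials of degree $k-2$ in $D$ variables. We will find a substitution under which a derivative of $e_k$ produces all of these monomials, while each leaf of the formula contributes to at most one. Lemma~\ref{harmonic-lemma} then shows that each monomial accounts for $\Omega(n\log n)$ leaves.

\begin{proof}
We may assume that the field $\F$ is algebraically closed. Every variable occurs in $e_k$, so $s\geq n$. Thus $Q\geq 12$ and $\sqrt n\geq 144$.

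We begin with a routine normalization. A \emph{normal formula} of degree $1$ is a linear form, possibly zero. A normal formula of degree $d\geq 2$ is a sum of products $gg'$, where $g$ and $g'$ are normal formulas whose degrees are positive and add up to $d$, and no variable appears in both. The occurrences of normal formulas in this recursion are the \emph{nodes}, and the two factors $g,g'$ of a product are \emph{partners}. Let $\var(g)\subseteq[n]$ index the variables that appear in the linear nodes of $g$. The size of a normal formula is the sum of $|\var(\lambda)|$ over its linear nodes $\lambda$.

Suppose that a vertex of the given formula computes a nonconstant polynomial $f$. We claim that $f$ has a normal formula that uses only the variables of $f$ and is no larger than the subformula at this vertex. This is clear at a leaf. At a sum, the nonzero summands have the degree of $f$, so we add their normal formulas and set to zero all variables absent from $f$. At a product, a constant factor can be absorbed into the other factor, while two nonconstant factors share no variable because $f$ is multilinear. The claim follows by induction. Fix a normal formula for $e_k$ of size at most $s$.

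We count a node among its own ancestors. Degrees increase strictly towards the root, so each node has at most $k$ ancestors. For a linear node $\lambda=\sum_i\lambda_ix_i$, let $P(\lambda)$ be the set of partners of its ancestors other than the root. The degrees of the nodes in $P(\lambda)$ add up to $k-1$, and none of these nodes contains a variable of $\lambda$. The product rule gives
\begin{equation}\label{derivative}
\frac{\partial e_k}{\partial x_i}=\sum_{\lambda\,:\,i\in\var(\lambda)}\lambda_i\prod_{g\in P(\lambda)}g,
\end{equation}
where $\lambda$ runs over linear nodes.

Put $r=2s/n$, so that $Q=3kr$, and let $U$ be the set of indices that occur in at most $r$ linear nodes. Then $|U|\geq n/2$. For $Y\subseteq U$, say that a node $g$ \emph{meets} $Y$ if $\var(g)\cap Y\neq\emptyset$, and that $Y$ \emph{freezes} $g$ if $g$ or its partner meets $Y$. Write $g|_Y$ for the polynomial obtained from $g$ by setting the variables outside $Y$ to zero. The following count is in the style of Kalorkoti's algebraic version~\cite{Kalorkoti1985} of Nechiporuk's method.

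\begin{lemma}\label{freeze-lemma}
For each $Y\subseteq U$ there is a set $E(Y)$ of at most $k-1+2kr|Y|$ homogeneous polynomials without constant term, in the variables outside $Y$, with the following properties. It contains $e_1,\dots,e_{k-1}$ in those variables, and $g-g|_Y$ lies in the ideal generated by $E(Y)$ whenever $Y$ freezes $g$.
\end{lemma}

\begin{proof}
At most $r|Y|$ linear nodes meet $Y$, so at most $kr|Y|$ nodes do. Besides $e_1,\dots,e_{k-1}$, we put into $E(Y)$ up to two polynomials for each such node $g$. The first is the \emph{outer part} of $g$. This is $g-g|_Y$ if $g$ is linear, and otherwise it is the sum of those products in $g$ in which neither factor meets $Y$. The second is the partner of $g$, if $g$ has a partner that does not meet $Y$.

A frozen node $g$ that does not meet $Y$ belongs to $E(Y)$ and has $g|_Y=0$. For nodes that meet $Y$ we use induction on the degree, the linear case being immediate. A node of higher degree is the sum of its outer part and some products of two frozen nodes. The outer part belongs to $E(Y)$ and restricts to zero, and each of the remaining products is congruent to its restriction by induction.
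\end{proof}

We now choose sets $\emptyset=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_D\subseteq U$. Given $Y_{t-1}$, let $Z_t$ be a maximal subset of $U\setminus Y_{t-1}$ on which no nonzero common zero of $E(Y_{t-1})$ is supported, and put $Y_t=Y_{t-1}\cup Z_t$. Lemma~\ref{zero-lemma} gives $|Z_t|\leq|E(Y_{t-1})|$. (For an earlier use of dimension counting against formulas for $e_k$, see~\cite{CKSV2022}.) Hence $|Y_t|+1\leq Q(|Y_{t-1}|+1)$, and so $|Y_D|+1\leq Q^D$. Writing $Y=Y_D$, $V=U\setminus Y$ and $K=|E(Y)|$, we obtain
\begin{equation}\label{sizes}
K+1\leq Q^{D+1}\leq\sqrt n\qquad\text{and}\qquad|V|\geq\frac n2-\sqrt n\geq\frac n3.
\end{equation}
For a node $g$ frozen by $Y$, let $t(g)\in[D]$ be the least $t$ for which $Y_t$ freezes $g$.

Fix $i\in V$ and let $\mathbf 1_i$ be the $i$th unit vector. By the maximality of $Z_t$, some nonzero common zero of $E(Y_{t-1})$ is supported on $Z_t\cup\{i\}$, and its $i$th coordinate cannot vanish. After scaling, it has the form $z_t-\mathbf 1_i$ with $z_t$ supported on $Z_t$. For $1\leq d\leq k-1$ we have
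\[
0=e_d(z_t-\mathbf 1_i)=e_d(z_t)-e_{d-1}(z_t),
\]
so $e_d(z_t)=1$ for $0\leq d\leq k-1$. Take new variables $y_1,\dots,y_D$, and put $\xi_t=y_1z_1+\dots+y_tz_t$ and $\xi=\xi_D$. The vectors $z_t$ have disjoint supports, so
\begin{equation}\label{all-monomials}
e_{k-2}(\xi)=\sum_{d_1+\dots+d_D=k-2}y_1^{d_1}\cdots y_D^{d_D}.
\end{equation}

\begin{lemma}\label{monomial-lemma}
If $Y$ freezes $g$ and $i\notin\var(g)$, then $g(\xi)$ is a scalar multiple of $y_{t(g)}^{\deg g}$.
\end{lemma}

\begin{proof}
Let $t(g)<t\leq D$, so that $Y_{t-1}$ freezes $g$. The members of $E(Y_{t-1})$ are homogeneous and involve no variable of $Y_{t-1}$, so they vanish at $\xi_{t-1}+y_t(z_t-\mathbf 1_i)$. Using first $i\notin\var(g)$ and then Lemma~\ref{freeze-lemma}, we get
\[
g(\xi_t)=g\big(\xi_{t-1}+y_t(z_t-\mathbf 1_i)\big)=g(\xi_{t-1}).
\]
Thus $g(\xi)=g(\xi_{t(g)})$. Since $g$ does not meet $Y_{t(g)-1}$, this equals $g(y_{t(g)}z_{t(g)})=g(z_{t(g)})\,y_{t(g)}^{\deg g}$.
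\end{proof}

Let $w\in\F^n$ be supported outside $Y$ and annihilated by the linear forms in $E(Y)$. We evaluate~\eqref{derivative} at $\xi+\varepsilon w$, where $\varepsilon^2=0$, and compare coefficients of $\varepsilon$. The left side of~\eqref{derivative} is $e_{k-1}$ in the variables other than $x_i$. Since $e_1(w)=0$, its coefficient of $\varepsilon$ is
\begin{equation}\label{left-side}
e_{k-2}(\xi)\sum_{j\neq i}w_j=-w_i\,e_{k-2}(\xi).
\end{equation}

All members of $E(Y)$ vanish at $\xi+\varepsilon w$. On the right side of~\eqref{derivative}, a node $g$ frozen by $Y$ therefore takes the value $g(\xi)$, while any other node takes the value $\varepsilon^{\deg g}g(w)$. So $\lambda$ can contribute to the coefficient of $\varepsilon$ only if $P(\lambda)$ has exactly one node not frozen by $Y$, and this node is linear. That node must be the partner $\lambda'$ of $\lambda$. Indeed, if $\lambda'$ is frozen, then every proper ancestor of $\lambda$ meets $Y$, and all of $P(\lambda)$ is frozen.

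Call a linear node $\lambda$ \emph{active} if $\lambda'$ is linear and is the only node in $P(\lambda)$ not frozen by $Y$. The \emph{type} of an active node is the monomial
\[
\prod_{g\in P(\lambda)\setminus\{\lambda'\}}y_{t(g)}^{\deg g}.
\]
It has degree $k-2$ and, crucially, does not depend on $i$. For a monomial $\mu$ of degree $k-2$, let $\Lambda_\mu$ be the set of active nodes of type $\mu$. Comparing coefficients of $\varepsilon\mu$ by means of~\eqref{all-monomials}, \eqref{left-side} and Lemma~\ref{monomial-lemma}, we find
\begin{equation}\label{linear-relation}
w_i+\sum_{\lambda\in\Lambda_\mu}c_{i,\lambda}\,\lambda'(w)=0.
\end{equation}
Here the scalars $c_{i,\lambda}$ do not depend on $w$, and $c_{i,\lambda}=0$ unless $i\in\var(\lambda)$.

Now let $i$ range over $V$. The linear form $x_i+\sum_{\lambda\in\Lambda_\mu}c_{i,\lambda}\lambda'$ involves only variables outside $Y$. Since~\eqref{linear-relation} holds for every admissible $w$, this form lies in the span of the linear forms in $E(Y)$. For active $\lambda$, define the $V\times V$ matrix $M_\lambda=(c_{i,\lambda}\lambda'_j)_{i,j\in V}$. We have shown that
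\[
\rank\Big(I+\sum_{\lambda\in\Lambda_\mu}M_\lambda\Big)\leq K.
\]
Each $M_\lambda$ has rank at most $1$ and is supported on $\var(\lambda)\times\var(\lambda')$. Its diagonal is zero because partners share no variable. By Lemma~\ref{harmonic-lemma} and~\eqref{sizes},
\[
\sum_{\lambda\in\Lambda_\mu}\frac{|\var(\lambda)|+|\var(\lambda')|}{2}\geq\sum_{\lambda\in\Lambda_\mu}\sqrt{|\var(\lambda)|\,|\var(\lambda')|}\geq\frac n3\ln\frac{\sqrt n}{3}\geq\frac19\,n\ln n.
\]
Add these inequalities over the $\binom{D+k-3}{k-2}$ monomials $\mu$. The sets $\Lambda_\mu$ are disjoint and the map $\lambda\mapsto\lambda'$ is injective, so the left sides add up to at most $s$.
\end{proof}

We turn to the upper bounds. Let $2^hT(k,h)$ be the least size of a real formula without constants for $e_k$ in $2^h$ variables, and put $T(k,h)=0$ if $h<0$ or $k>2^h$. Such a formula is monotone, and it is a homogeneous multilinear formula for $e_k$ over every field. Clearly $T(1,h)\leq 1$. Setting the more frequently used half of the variables to zero shows that $T(k,h)$ is non-decreasing in $h$. With $H=\lceil\log n\rceil$, setting surplus variables to zero gives a formula without constants of size at most $2nT(k,H)$ for $e_k$ in $n$ variables.

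\begin{lemma}\label{recurrence-lemma}
For integers $k\geq 2$, $h\geq 0$, $q\geq 1$ and $0\leq\delta<k/2$,
\begin{equation}\label{recurrence}
T(k,h)\leq\sum_{j=0}^{\delta}T(k-j,h-q)+q(\delta+1)\sum_{a=1}^{k-\delta-1}T(a,h)+2^{q+1}\sum_{j=1}^{\delta}T(j,h).
\end{equation}
\end{lemma}

\begin{proof}
Halve the set $X$ of $2^h$ variables repeatedly to form a binary tree of blocks, with $X$ at depth $0$. Given a $k$-set $S\subseteq X$, call a block \emph{heavy} if it contains at least $k-\delta$ elements of $S$. Since $k-\delta>k/2$, the heavy blocks form a chain starting at $X$, and each has at least two elements. Let $A$ be the deepest heavy block of depth at most $q$, and let $j=|S\setminus A|\leq\delta$. We group the monomials of $e_k(X)$ by the pair $(A,j)$.

If $A$ has depth $q$, the group sums to $e_j(X\setminus A)\,e_{k-j}(A)$. If $A$ has smaller depth and halves $A',A''$, the group sums to
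\[
e_j(X\setminus A)\sum_{\substack{a+b=k-j\\ 1\leq a,b<k-\delta}}e_a(A')\,e_b(A'').
\]
We add up the groups, omitting zero terms and factors $e_0$. The factors $e_{k-j}(A)$ at depth $q$ account for the first term of~\eqref{recurrence}. For each of the at most $q$ smaller depths and each $j$, the halves partition $X$, and each half is used at most once with each degree $a$. This gives the second term. Finally, there are fewer than $2^{q+1}$ blocks $A$, and $e_j(X\setminus A)$ costs at most $2^hT(j,h)$, which gives the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed-thm}]
Consider a homogeneous multilinear formula for $e_k$ of size $s$. We may assume that $s\leq n(\log n)^k$. Then $\log Q=O(\log\log n)$, so Proposition~\ref{lower-prop} applies with some $D=\Omega(\log n/\log\log n)$. It gives $s=\Omega(D^{k-2}n\log n)$, which is the required lower bound.

For the upper bound, put $q=\lceil\log H\rceil$. We show by induction on $k\geq 2$ that $T(k,H)=O(H(H/q)^{k-2})$. Lemma~\ref{recurrence-lemma} with $\delta=0$ and step $1$ in place of $q$ gives $T(2,h)\leq T(2,h-1)+1$, so $T(2,H)\leq H$. For $k\geq 3$ we take $\delta=1$. For every $0\leq h\leq H$ this gives
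\[
T(k,h)-T(k,h-q)\leq T(k-1,H)+2q\sum_{a=1}^{k-2}T(a,H)+4H=O\big(H(H/q)^{k-3}\big).
\]
After $\lceil H/q\rceil$ applications we reach $h\leq 0$, where $T(k,h)=0$.
\end{proof}

For growing $k$, the parameters in~\eqref{recurrence} have to vary with the degree.

\begin{lemma}\label{upper-lemma}
Fix $C\geq 1$. If $B$ is a sufficiently large integer, then for all $1\leq k\leq B^C$ and all $h$,
\[
T(k,h)\leq 2^{4Ch/B}\binom{k+B}{k}^{10}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$ and then on $h$. The cases $k=1$ and $h<0$ are trivial. Put $W(a)=\binom{a+B}{a}^{10}$ and $u=1+k/B$. For $1\leq a\leq k$,
\begin{equation}\label{ratio}
W(a-1)/W(a)=(1+B/a)^{-10}\leq(1+B/k)^{-10}.
\end{equation}
Summing a geometric series gives $\sum_{a\leq b}W(a)\leq uW(b)$ for $b\leq k$. By~\eqref{recurrence}, it is enough to find $q$ and $\delta$ with
\begin{equation}\label{three-terms}
u\,2^{-4Cq/B}+uqk\,\frac{W(k-\delta-1)}{W(k)}+u\,2^{q+1}\,\frac{W(\delta)}{W(k)}\leq 1.
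\end{equation}

Suppose first that $2\leq k\leq B$, and write $x=k/B$. Take $q=k$ and $\delta=\lceil k/2\rceil-1$. The first term of~\eqref{three-terms} is at most $(1+x)16^{-x}\leq 4^{-x}\leq 1-3x/4$. Both $k-\delta-1$ and $\delta$ are at most $k/2$, so by~\eqref{ratio} both quotients are at most $(1+B/k)^{-5k}\leq x\,2^{1-5k}$. The last two terms therefore add up to at most $2(k^2+2^{k+1})\,x\,2^{1-5k}\leq x/16$, and~\eqref{three-terms} holds.

Suppose now that $B<k\leq B^C$, so that $2<u\leq B^C$. Put $v=u^{1/(2C)}$, and note that $2^{1/(2C)}<v\leq\min\{\sqrt u,\sqrt B\}$. Take $q=\lceil B\log v\rceil$ and $\delta=\lfloor k/(4v)\rfloor$. The first term of~\eqref{three-terms} is at most $1/u<1/2$. Since $1+B/k\geq 2^{B/k}$, \eqref{ratio} gives
\[
\frac{W(k-\delta-1)}{W(k)}\leq 2^{-10B/(4v)}\leq 2^{-2\sqrt B}.
\]
As $uqk$ is bounded by a polynomial in $B$, the second term is less than $1/4$ for large $B$. Finally, writing $\binom{a+B}{a}=\prod_{j=1}^B(a+j)/j$, we see that
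\[
\frac{W(\delta)}{W(k)}\leq\left(\frac{\delta+B}{k+B}\right)^{10B}\leq\left(\frac1{4v}+\frac1u\right)^{10B}\leq v^{-10B},
\]
where the last step uses $u\geq\sqrt2\,v$. So the third term is at most $4uv^{-9B}\leq 4B^C2^{-9B/(2C)}$, which is also less than $1/4$ for large $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growing-thm}]
Implied constants may depend on $C$. Put $B=\lceil(\log n)/\varphi\rceil$. In the given range, $\varphi=O(\sqrt{\log n\log\log n})$, so $B\geq(\log n)^{1/3}$ for large $n$. We claim that
\begin{equation}\label{balance}
\frac{\log n}{B}=\Theta(\varphi)\qquad\text{and}\qquad\log\binom{k+B}{k}=\Theta(\varphi).
\end{equation}
The first estimate is immediate. For the second, recall that $\log\binom{a+b}{a}=\Theta(a\log(1+b/a))$ when $b=\Omega(a)$. If $\theta=(\log n)/k^2\geq 1$, then $B/k=\Theta(\theta/\log 2\theta)$, and we get $\Theta(k\log 2\theta)$. If instead $\theta=k^2/\log n>1$, then $k/B=\Theta(\sqrt{\theta\log 2\theta})$, and we get $\Theta(B\log 2\theta)$. In both cases this is $\Theta(\varphi)$.

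Since $k\leq B^{3C}$, the upper bound follows from~\eqref{balance} and Lemma~\ref{upper-lemma}, applied with $3C$ in place of $C$.

For the lower bound, consider a homogeneous multilinear formula for $e_k$ of size $s=n2^\rho$, and let $Q=6k2^\rho$. If $Q^2>\sqrt n$, then $\rho=\Omega(\log n)$ and we are done. Otherwise let $D$ be the largest integer with $Q^{D+1}\leq\sqrt n$, so that $1\leq D\leq\log n$. Proposition~\ref{lower-prop} gives
\[
\rho\geq\log\binom{D+k-3}{k-2}+\log\log n-O(1).
\]
In particular, $\log(k+D)=O(\rho)$ and $\log Q=O(\rho)$. The maximality of $D$ gives $\log n<2(D+2)\log Q$, and we also have $\binom{k+D}{k}\leq(k+D)^3\binom{D+k-3}{k-2}$. Hence
\[
\frac{\log n}{D}+\log\binom{k+D}{k}=O(\rho).
\]
By~\eqref{balance}, the first term is $\Omega(\varphi)$ if $D\leq B$, and the second is $\Omega(\varphi)$ if $D>B$. Thus $\rho=\Omega(\varphi)$.
\end{proof}

\section{Concluding remarks}

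We have not determined the order of $\log(L(n,k)/n)$ for all degrees. Beyond the polylogarithmic range, our arguments give the following bounds, which again hold in both models.

\begin{obs}\label{large-upper}
For $2\leq k\leq n$, we have $L(n,k)\leq n\cdot k^{O(\sqrt{\log n}+\log k)}$.
\end{obs}

\begin{proof}
Put $q=\lceil\sqrt H\rceil$, and choose $B=O(q+\log k)$ so that $qk^2(2/3)^B+2^{q+1}k\,3^{-B}\leq 1/2$. We claim that $T(d,h)\leq(2k)^{h/q}d^B$ for all $d\leq k$. For $d\geq 2$, apply~\eqref{recurrence} in degree $d$ with $\delta=\lfloor d/3\rfloor$. By induction, its three terms are at most $1/2$, $qk^2(2/3)^B$ and $2^{q+1}k\,3^{-B}$ times the claimed bound.
\end{proof}

Since $2\sqrt{\log n}\log k\leq\log n+(\log k)^2$, this bound has the form $n^{O(1)}k^{O(\log k)}$ asked for in the first closing question of~\cite{HY2011}.

\begin{obs}\label{large-lower}
For large $n$ and $\log n\leq k\leq n/2$, we have $L(n,k)\geq n\cdot 2^{\Omega(\sqrt{\log n\log k})}$.
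\end{obs}

\begin{proof}
If $\log k\geq(\log n)^{1/3}$, this follows from the bound $k^{\Omega(\log k)}n$ of~\cite{HY2011}. Otherwise we may assume that $\log Q\leq 2\sqrt{\log n\log k}$ in Proposition~\ref{lower-prop}, and take $D=\lfloor\frac14\sqrt{\log n/\log k}\rfloor-1$. Then $3\leq D\leq\sqrt k$, so $\binom{D+k-3}{D-1}\geq(k/D)^{D-1}\geq k^{(D-1)/2}$.
\end{proof}

Combined with~\cite{HY2011}, these observations show that, for $\log n\leq k\leq n/2$,
\[
\Omega\Big(\sqrt{\log n\log k}+(\log k)^2\Big)\leq\log\frac{L(n,k)}{n}\leq O\Big(\sqrt{\log n}\,\log k+(\log k)^2\Big).
\]
The two sides agree once $\log k\geq\sqrt{\log n}$, and Theorem~\ref{growing-thm} shows that the left side is correct when $k$ is polylogarithmic.

\begin{prob}
Is $\log(L(n,k)/n)=O\big(\sqrt{\log n\log k}+(\log k)^2\big)$ for all $\log n\leq k\leq n/2$?
\end{prob}

Our bounds also measure the cost of multilinearity. In characteristic zero, Hrube\v{s} and Yehudayoff~\cite{HY2011} used Newton's identities to build homogeneous formulas for $e_k$ of size $k^{O(\log k)}n$ that are not multilinear. This has the same form as their multilinear lower bound, and they noted that Hansel's theorem separates the two models by a factor of order $\log n$ for fixed $k$. Theorem~\ref{fixed-thm} gives the exact order of this factor. Taking $\log k$ to be a small constant multiple of $(\log n)^{1/3}$ in Observation~\ref{large-lower} raises it to $2^{\Omega((\log n)^{2/3})}$.

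\end{document}
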